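\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{I}_1}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Two-sided gradient estimates]{Two-sided gradient estimates for the $p$-Laplace equation with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For solutions to $-\Delta_pu=\mu$, the quantity $|\nabla u|^{p-1}$ is known to be bounded from above by the first-order Riesz potential of $|\mu|$. We prove matching lower bounds for all $p\in(1,\infty)$ and in all dimensions. At an interior point, the two quantities are comparable for the Dirichlet potential of any nonnegative measure carried by a narrow cone with vertex at that point. It follows that for every measure the Riesz potential is, up to a constant, the least pointwise majorant that is monotone in $|\mu|$. At a flat boundary, the lower bound holds for all nonnegative supersolutions and all nontangential cones. We also show that when $p\neq2$ the potential estimate has no counterpart for differences of solutions.
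\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$ and $p\in(1,\infty)$. The subject of this paper is the equation
\begin{equation}\label{eq:u}
-\Delta_pu=-\dv A(\nabla u)=\mu,\qquad A(\xi)=|\xi|^{p-2}\xi,
\end{equation}
where $\mu$ is a Radon measure in an open set $\Omega\subset\R^n$. Solutions belong to $W^{1,p}_{\loc}(\Omega)$ and satisfy \eqref{eq:u} in the sense of distributions. We call $A(\nabla u)$ the flux of $u$, and write
\[
\I(\mu)(x)=\int\frac{d\mu(y)}{|x-y|^{n-1}}
\]
for the Riesz potential of order one.

Pointwise estimates for \eqref{eq:u} began with Kilpel\"ainen and Mal\'y \cite{KM}, who bounded nonnegative supersolutions from above and from below by the Wolff potential of $\mu$. Potential estimates for the gradient were found by Mingione \cite{Min} and by Duzaar and Mingione \cite{DM11}. It is now known that every solution $u\in C^1(\Omega)$ satisfies
\begin{equation}\label{eq:upper}
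|\nabla u(x)|^{p-1}\le C\int_{B_R(x)}\frac{d|\mu|(y)}{|x-y|^{n-1}}+C\fint_{B_R(x)}|\nabla u|^{p-1}
\end{equation}
whenever $B_R(x)\subset\Omega$, with $C=C(n,p)$. This is due to Kuusi and Mingione \cite{KuM} for $p\ge2$, to Duzaar and Mingione \cite{DM10} for $2-\frac1n<p<2$, to Dong and Zhu \cite{DZ} for $\frac{3n-2}{2n-1}<p<2$, and to Nguyen and Phuc \cite{NP} for $1<p<\frac32$. (The estimates in \cite{KuM}, in \cite{DZ} for $p\ge\frac32$, and in \cite{NP} involve an $L^\gamma$ mean of $\nabla u$ with $\gamma\le p-1$, so they give \eqref{eq:upper} by H\"older's inequality.) Boundary estimates and moduli of continuity were also obtained in \cite{DZ}. See \cite{XZ,DKM} for later developments.

In contrast to \cite{KM}, these results bound the gradient from one side only. Testing \eqref{eq:u} with a cutoff function shows that, for $\mu\ge0$,
\[
\frac{\mu(B_r(x))}{r^{n-1}}\le C\fint_{B_{2r}(x)}|\nabla u|^{p-1}.
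\]
This controls each scale separately, whereas $\I(\mu)(x)$ is comparable to the sum of the left-hand sides over all dyadic $r$. The question is whether the contributions of different scales add up in the absence of a superposition principle. Some geometric hypothesis is needed to exclude cancellation: if $\mu$ is radial and vanishes near the origin, so does the gradient of the radial solution. We shall assume that the mass lies in a cone. Write $x=(x',x_n)$, $B_R=B_R(0)$, $B_R^+=B_R\cap\{x_n>0\}$, and
\[
\Gamma_\theta=\{y\in\R^n:\ y_n\ge|y|\cos\theta\},\qquad 0\le\theta<\pi/2 .
\]

The following theorem is our main result. We are not aware of an earlier pointwise lower bound by the full Riesz potential for $p\ne2$.

\begin{theorem}[Interior two-sided gradient estimate]\label{thm:int}
There are constants $\theta\in(0,\pi/4)$ and $C\ge1$, depending only on $n$ and $p$, with the following property. Let $\mu\ge0$ be supported in $\Gamma_\theta\cap\overline{B_{R/2}}$, and let $u\in W^{1,p}_0(B_R)$ solve \eqref{eq:u}. Then
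\begin{equation}\label{eq:two}
C^{-1}\,\I(\mu)(x)\le|\nabla u(x)|^{p-1}\le C\,\I(\mu)(x)
\end{equation}
for $x=-re_n$ and $0<r\le R/4$. If $\I(\mu)(0)<\infty$, then the origin is a Lebesgue point of the flux and \eqref{eq:two} also holds at $x=0$. If $\I(\mu)(0)=\infty$, then $|\nabla u(-re_n)|\to\infty$ as $r\to0$.
\end{theorem}

Nothing is assumed about the distribution of $\mu$ inside the cone, or about the relative size of its mass at different scales.

\begin{remark}
The constants do not depend on $R$. Hence, when $p<n$ and $\mu\ge0$ has compact support, we may let $R\to\infty$. The finite energy solution in $\R^n$ thus satisfies \eqref{eq:two} at every $x\notin\supp\mu$ such that $\supp\mu$ lies in a cone with vertex $x$ and half-angle $\theta$.
\end{remark}

Finitely many narrow cones cover $\R^n$, so Theorem \ref{thm:int} gives a converse of \eqref{eq:upper} for arbitrary measures. For $\nu\in W^{-1,p'}(B_R)$, let $u_\nu\in W^{1,p}_0(B_R)$ be the solution with datum $\nu$. The restriction of $\mu$ to a Borel set $E$ is denoted by $\mu|_E$.

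\begin{corollary}[Optimality of the Riesz potential]\label{cor:opt}
Let $\mu\in W^{-1,p'}(B_R)$ be any nonnegative measure supported in $\overline{B_{R/2}}$. Then, with $C=C(n,p)$,
\begin{align*}
C^{-1}\I(\mu)(0)&\le\sup_{E}\ \liminf_{r\to0}\fint_{B_r}|\nabla u_{\mu|_E}|^{p-1}\\
&\le\sup_{|\nu|\le\mu}\ \limsup_{r\to0}\fint_{B_r}|\nabla u_\nu|^{p-1}\le C\,\I(\mu)(0).
\end{align*}
If $\I(\mu)(0)=\infty$, the lower limit is infinite for a single cone $E$.
\end{corollary}

Thus every majorant for the flux at a point that is monotone in $|\mu|$ dominates a multiple of $\I(|\mu|)$. The condition $\I(\mu)(0)<\infty$ is a test of Wiener type: it holds if and only if the averages of $|\nabla u_\nu|^{p-1}$ at the origin stay bounded for every $\nu$ with $|\nu|\le\mu$.

At the boundary, the cone need not be narrow and the measure need not be confined to it.

\begin{theorem}[Boundary two-sided gradient estimate]\label{thm:bdry}
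Let $\vartheta\in(0,\pi/2)$, and let $u\in W^{1,p}(B_R^+)$ be a nonnegative solution to \eqref{eq:u} with $\mu\ge0$. There is a constant $c=c(n,p,\vartheta)>0$ such that for $0<r\le R/2$ and a.e.\ $x\in B_r^+$,
\begin{equation}\label{eq:hopf}
\Big(\frac{u(x)}{x_n}\Big)^{p-1}\ge c\int_{\Gamma_\vartheta\cap\{r\le|y|\le R/2\}}\frac{d\mu(y)}{|y|^{n-1}} .
\end{equation}
If in addition $u\in C^1(\overline{B_R^+})$, $u=0$ on $\{x_n=0\}$, and $\supp\mu\subset\Gamma_\vartheta\cap\overline{B_{R/2}}$, then
\begin{equation}\label{eq:btwo}
c\,\I(\mu)(0)\le|\nabla u(0)|^{p-1}\le C\,\I(\mu)(0)+C\fint_{B_R^+}|\nabla u|^{p-1}.
\end{equation}
\end{theorem}

For $p=2$, \eqref{eq:hopf} follows from bounds for the Green function; compare the uniform Hopf lemma in \cite{BC}.

According to these results, the size of the flux behaves as it does for the Laplacian. Our last theorem shows that its dependence on the data does not.

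\begin{theorem}[Failure of estimates for differences]\label{thm:inst}
Let $p\ne2$. There is a constant $C=C(n,p)$ such that for every $\delta\in(0,1)$ one can find $G\in C_0^\infty(B_1)$ with
\[
\|\I(|G|)\|_{L^\infty(\R^n)}+\|G\|_{L^{n,1}}\le C
\]
for which the solutions to $-\Delta_pu_i=G$ in $B_1$, $u_i=\delta x_i$ on $\partial B_1$, $i=1,2$, satisfy
\[
|\nabla u_1(0)|\ge1,\qquad|\nabla u_2(0)|\le C\delta .
\]
\end{theorem}

Here the right-hand sides coincide, and $|u_1-u_2|\le2\delta$ by the comparison principle. So although data in the Lorentz space $L^{n,1}$ produce continuous gradients \cite{KuM2}, the gradient is not a uniformly continuous function of the data on bounded sets. A related loss of well-posedness, for data in divergence form in $\R^n$, was discovered by D'Onofrio and Iwaniec \cite{DI}.

\begin{remark}
The angle $\theta$ in Theorem \ref{thm:int} comes from a compactness argument and is not explicit. We do not determine its largest possible value, and we do not prove the interior lower bound for nonzero boundary values or for the more general operators treated in \cite{DZ}.
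\end{remark}

We outline the proof of Theorem \ref{thm:int}. We follow the $n$-th component of the flux along the negative $x_n$-axis and estimate its increment at each dyadic scale. Errors are measured by the mean oscillation of the flux, a quantity used in \cite{DKS,AKM}. As the cone closes, rescaled solutions converge to a solution whose measure is carried by a ray. In line with the usual alternative in gradient estimates (cf.\ \cite{KuM}), the limit equation is either linear or is again the $p$-Laplace equation. In both cases the increment is positive unless the limit measure vanishes. In the linear case this is read off from the kernel. In the nonlinear case, reflections force the limit to be convex along the axis, and strict convexity follows from the strong maximum principle and analyticity. The errors sum to a small multiple of the Riesz potential, while the scales with a definite gain carry half of it.

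Section \ref{sec2} contains two estimates for the flux that are valid for all $p>1$. The limits just described are studied in Section \ref{sec3}, and Theorem \ref{thm:int} and Corollary \ref{cor:opt} are proved in Section \ref{sec4}. Theorems \ref{thm:bdry} and \ref{thm:inst} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Oscillation estimates for the flux}\label{sec2}
Unless otherwise indicated, constants depend only on $n$ and $p$. The mean of $f$ over $B$ is denoted by $(f)_B$. For $\xi\in\R^n$ set $g_\xi(t)=(|\xi|+t)^{p-2}t$. We use the standard inequalities
\begin{equation}\label{eq:mono}
|A(\xi+q)-A(\xi)|\le Cg_\xi(|q|),\qquad (A(\xi+q)-A(\xi))\cdot q\ge C^{-1}g_\xi(|q|)|q|,
\end{equation}
and
\begin{equation}\label{eq:index}
\min\{1,p-1\}\le\frac{tg_\xi'(t)}{g_\xi(t)}\le\max\{1,p-1\}.
\end{equation}
For a unit vector $\omega$, let $\ba_\omega=DA(\omega)=I+(p-2)\omega\otimes\omega$ and
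\begin{equation}\label{eq:kernel}
K_\omega(y)=\frac{1}{|\mathbb S^{n-1}|\sqrt{p-1}}\;\frac{y}{\big(|y|^2-\frac{p-2}{p-1}(\omega\cdot y)^2\big)^{n/2}} .
\end{equation}
If $\Phi$ is the fundamental solution of $-\dv(\ba_\omega\nabla\,\cdot\,)$, then $\ba_\omega\nabla\Phi(x-y)=K_\omega(y-x)$.

The first estimate concerns $p$-harmonic functions. It is essentially known (cf.\ \cite{DKS}), and has a short proof.

\begin{lemma}\label{lem:hom}
There is $\alpha\in(0,1)$ such that, if $v$ is $p$-harmonic in $B_r(x_0)$ and $q\in\R^n$, then
\[
\|A(\nabla v)-q\|_{L^\infty(B_{r/2}(x_0))}+r^\alpha[A(\nabla v)]_{C^\alpha(B_{r/2}(x_0))}\le C\fint_{B_r(x_0)}|A(\nabla v)-q| .
\]
\end{lemma}

\begin{proof}
Let $B_r(x_0)=B_1$, and call $E$ the mean on the right-hand side. In the classical $C^{1,\alpha}$ estimate \cite{DiB,Tol}, the $L^p$ norm of the gradient can be replaced by its $L^{p-1}$ norm, by interpolation as in \cite[Section 2]{DZ}. Therefore
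\[
\|A(\nabla v)\|_{C^\alpha(B_{3/4})}\le C(|q|+E).
\]
This suffices when $E\ge\ep|q|$, where $\ep$ is a small constant. Otherwise we normalize $|q|=1$. Then $A(\nabla v)-q$ is bounded in $C^\alpha(B_{3/4})$ and small in $L^1$, so $|A(\nabla v)-q|\le1/2$ in $B_{3/4}$. In this ball the components of $\nabla v-A^{-1}(q)$ solve the uniformly elliptic equation $\dv(DA(\nabla v)\nabla\,\cdot\,)=0$, and $A$ is bi-Lipschitz on $A^{-1}(\overline{B_{1/2}(q)})$. The De Giorgi estimate now gives the claim, after decreasing $\alpha$ if necessary.
\end{proof}

The second estimate uses truncations in the manner of \cite{BG}. What matters is that its constants do not depend on $\xi$. Put $\gamma=\min\{1/p,1/n\}$.

\begin{lemma}\label{lem:rh}
Let $u\in W^{1,p}(B_{2r}(x_0))$ solve \eqref{eq:u}, let $\xi\in\R^n$, and set
\[
w=u-\xi\cdot x,\qquad S=A(\nabla u)-A(\xi),\qquad M=\fint_{B_{2r}(x_0)}|S|+\frac{|\mu|(B_{2r}(x_0))}{r^{n-1}} .
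\]
Then for all $a\in\R$ and $h>0$,
\begin{equation}\label{eq:slab}
\int_{B_r(x_0)\cap\{a<w<a+h\}}|S||\nabla w|\le Chr^{n-1}M,
\end{equation}
and
\begin{equation}\label{eq:rh}
\fint_{B_r(x_0)}|S|^{1+\gamma}\le CM^{1+\gamma}.
\end{equation}
Moreover, every solution $u\in W^{1,p}_0(B_1)$ satisfies
\begin{equation}\label{eq:global}
\int_{B_1}|A(\nabla u)|\le C|\mu|(B_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $B_r(x_0)=B_1$, $0<M<\infty$, and $g=g_\xi$. Take a cutoff function $\eta\in C_0^\infty(B_2)$ equal to $1$ in $B_1$. Testing $-\dv S=\mu$ with $\eta\min\{(w-a)_+,h\}$ and using \eqref{eq:mono} gives \eqref{eq:slab}.

In the rest of the proof all sets are intersected with $B_1$. For $j\ge1$ let $t_j$ be the least number such that $|\{w>t_j\}|\le2^{-j}|B_1|$. Put $h_j=t_{j+1}-t_j$ and $D_j=\{t_j<w<t_{j+1}\}$. The function $\min\{(w-t_j)_+,h_j\}$ vanishes on at least half of $B_1$, and it equals $h_j$ on a set of measure at least $2^{-j-1}|B_1|$. By the Sobolev--Poincar\'e inequality in $W^{1,1}$,
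\[
h_j\,2^{-j(n-1)/n}\le C\int_{D_j}|\nabla w| .
\]
Together with \eqref{eq:slab}, this yields
\[
\int_{D_j}g(|\nabla w|)|\nabla w|\le\kappa_j\int_{D_j}|\nabla w|,\qquad\kappa_j=CM2^{j(n-1)/n}.
\]
Define $\lambda_j$ by $g(\lambda_j)=2\kappa_j$. Since $\kappa_jt\le\kappa_j\lambda_j+\frac12g(t)t$, the left-hand side is at most $2\kappa_j\lambda_j|D_j|$. By \eqref{eq:index} the function $g(t)^\gamma/t$ is nonincreasing, so that
\[
g(t)^{1+\gamma}\le(2\kappa_j)^{1+\gamma}+(2\kappa_j)^\gamma\lambda_j^{-1}g(t)t\qquad\text{for all }t\ge0 .
\]
As $|D_j|\le2^{-j}|B_1|$ and $(1+\gamma)(n-1)/n\le1-n^{-2}$, we get
\[
\int_{D_j}g(|\nabla w|)^{1+\gamma}\le2(2\kappa_j)^{1+\gamma}|D_j|\le CM^{1+\gamma}2^{-j/n^2}.
\]
We have $\nabla w=0$ a.e.\ on each level set of $w$. Summation in $j$ therefore bounds the integral of $|S|^{1+\gamma}$ over $\{w\ge t_1\}$. The same argument for $-w$ covers $\{w<t_1\}$, and \eqref{eq:rh} follows.

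If $u\in W_0^{1,p}(B_1)$, we take $\xi=0$ and test with $\min\{(u-a)_+,h\}-\min\{(-a)_+,h\}$. This gives \eqref{eq:slab} in $B_1$ with $M=|\mu|(B_1)$, and the argument above proves \eqref{eq:global}.
\end{proof}

\section{Blow-up limits for narrow cones}\label{sec3}
For $\theta\in(0,\pi/4)$, let $\mathcal C_\theta$ be the class of pairs $(u,\mu)$ such that $\mu$ is a nonzero nonnegative measure supported in $\Gamma_\theta\cap\overline{B_{1/2}}$ and $u\in W_0^{1,p}(B_1)$ solves \eqref{eq:u}. Such a function $u$ is nonnegative, and it is $p$-harmonic and $C^1$ in $B_1\setminus\Gamma_\theta$. We begin with a simple instance of the Alexandrov--Serrin reflection method \cite{Ser}.

\begin{lemma}\label{lem:refl}
Let $(u,\mu)\in\mathcal C_\theta$, let $\omega$ be a unit vector with $\omega_n\ge\sin\theta$, and let $t\in(-1,0)$. If $x^*$ denotes the reflection of $x$ in $\{x\cdot\omega=t\}$, then
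\begin{equation}\label{eq:refl}
u(x)\le u(x^*)\qquad\text{for a.e. }x\in B_1\cap\{x\cdot\omega<t\}.
\end{equation}
In particular, $\omega\cdot\nabla u\ge0$ in $B_1\cap\{x\cdot\omega<0\}$, and $\nabla u(-re_n)\in\Gamma_\theta$ for $0<r<1$.
\end{lemma}

\begin{proof}
We have $y\cdot\omega\ge0$ on $\Gamma_\theta$, so $u$ is $p$-harmonic in the cap $\Sigma=B_1\cap\{x\cdot\omega<t\}$. The reflected cap lies in $B_1$. Thus $x\mapsto u(x^*)$ is a supersolution in $\Sigma$ which is not smaller than $u$ on $\partial\Sigma$, and \eqref{eq:refl} follows by comparison. Since $u$ is $C^1$ near the hyperplane, $\omega\cdot\nabla u\ge0$ on it. At $-re_n$ this holds for all admissible $\omega$, and these vectors generate the dual cone of $\Gamma_\theta$.
\end{proof}

Consider now $(u_k,\mu_k)\in\mathcal C_{\theta_k}$ with $\theta_k\to0$, together with numbers $\rho_k\in(0,1]$ and $\lambda_k>0$. Define
\begin{equation}\label{eq:resc}
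v_k(x)=\frac{u_k(\rho_kx)-u_k(-\rho_ke_n/2)}{\rho_k\lambda_k^{1/(p-1)}},\qquad\nu_k(E)=\frac{\mu_k(\rho_kE)}{\lambda_k\rho_k^{n-1}},
\end{equation}
so that $-\Delta_pv_k=\nu_k$ in $B_{1/\rho_k}$. Let $\xi_k$ and $S_k$ be given by
\[
A(\xi_k)=(A(\nabla v_k))_{B_1},\qquad S_k=A(\nabla v_k)-A(\xi_k).
\]
Note that $\Gamma_0$ is the closed positive $x_n$-axis. We set $B_\infty=\R^n$ and $\ba=\ba_{e_n}$.

\begin{lemma}\label{lem:cpt}
Let $1\le L\le\liminf1/\rho_k$, where $L=\infty$ is allowed, and put $D=B_L\setminus\Gamma_0$. Suppose that
\[
\limsup_{k\to\infty}\Big(\int_{B_\rho}|S_k|+\nu_k(B_\rho)\Big)<\infty\qquad\text{for every }\rho<L .
\]
Then, along a subsequence, $\nu_k$ converges weakly in $B_L$ to a measure $\nu\ge0$ carried by $\Gamma_0$, and $S_k\to S$ both in $L^1_{\loc}(B_L)$ and locally uniformly in $D$. We have $-\dv S=\nu$ in $B_L$, and one of the following holds.
\begin{itemize}
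\item[(I)] $\xi_k\to\xi\in\R^n$ and $v_k\to v$ in $C^1_{\loc}(D)$, where $v$ is $p$-harmonic in $D$ and $S=A(\nabla v)-A(\xi)$.
\item[(II)] $|\xi_k|\to\infty$ and $S=\ba\nabla w$ for some $w\in W^{1,1}_{\loc}(B_L)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each compact subset of $D$ is disjoint from $\Gamma_{\theta_k}$ for large $k$. By Lemma \ref{lem:hom}, a subsequence of $S_k$ converges locally uniformly in $D$, and hence a.e.\ in $B_L$. By \eqref{eq:rh} it is bounded in $L^{1+\gamma}_{\loc}(B_L)$, so it converges in $L^1_{\loc}(B_L)$ and the equation passes to the limit. If $\xi_k$ has a bounded subsequence, we obtain (I), because $D$ is connected and $v_k(-e_n/2)=0$.

Suppose that $|\xi_k|\to\infty$. By Lemma \ref{lem:refl}, the vector $A(\xi_k)+S_k(-e_n/2)$ lies in $\Gamma_{\theta_k}$. Since $S_k(-e_n/2)$ is bounded, $\xi_k/|\xi_k|\to e_n$. Set
\[
w_k=|\xi_k|^{p-2}\big(v_k-\xi_k\cdot(x+e_n/2)\big).
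\]
By the homogeneity of $A$,
\[
\nabla w_k=|\xi_k|^{p-2}\big(A^{-1}(A(\xi_k)+S_k)-\xi_k\big)\to\ba^{-1}S
\]
locally uniformly in $D$. Thus $w_k\to w$ in $C^1_{\loc}(D)$, with $\ba\nabla w=S$ in $D$.

It remains to show that $w$ is a Sobolev function across $\Gamma_0$. Let $q=\min\{p,2\}$. For large $k$, \eqref{eq:mono} gives $|S_k||\nabla w_k|\ge c|\nabla w_k|^q$ wherever $|\nabla w_k|\ge1$. The estimate \eqref{eq:slab} remains valid when the function $w$ in it is multiplied by a positive constant. Hence, for each $h>0$, the truncations $T_hw_k=\max\{-h,\min\{w_k,h\}\}$ are bounded in $W^{1,q}_{\loc}(B_L)$. It follows that $T_hw\in W^{1,q}_{\loc}(B_L)$, and $|\nabla T_hw|\le C|S|$ a.e. Using the Poincar\'e inequality and letting $h\to\infty$, we conclude that $w\in W^{1,1}_{\loc}(B_L)$.
\end{proof}

The next lemma is the source of the lower bound. In it, $S^n=S\cdot e_n$.

\begin{lemma}\label{lem:rigid}
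In the setting of Lemma \ref{lem:cpt}, suppose either that {\rm(I)} holds, or that {\rm(II)} holds with $L=\infty$ and
\begin{equation}\label{eq:growth}
\fint_{B_\rho}|S|+\frac{\nu(B_\rho)}{\rho^{n-1}}\le C\rho^{1/2}\qquad\text{for }\rho\ge1 .
\end{equation}
Then $r\mapsto S^n(-re_n)$ is nonincreasing on $[1/4,1/2]$, and it is constant there only if $\nu=0$.
\end{lemma}

\begin{proof}
\emph{Case} (I). By Lemma \ref{lem:refl} and continuity,
\[
\omega\cdot\nabla v(x)\ge0\qquad\text{whenever }x\in D,\ \omega_n\ge0,\ x\cdot\omega\le0 .
\]
Let $h(t)=v(te_n)$ for $-L<t<0$. We apply the inequality with $\omega=e_n$, with $\omega=(-x',0)$, and with $\omega$ tangent to the meridian that joins $-|x|e_n$ to $x$ on the sphere of radius $|x|$. This gives, respectively,
\begin{equation}\label{eq:three}
h'\ge0,\qquad v(x)\le h(x_n)\ \text{ if }x_n<0,\qquad v(x)\ge h(-|x|)\ \text{ in }D .
\end{equation}
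By the second relation, $\nabla v(te_n)=h'(t)e_n$, so $S^n(te_n)$ and $h'(t)^{p-1}$ differ by a constant.

Near a point where its gradient does not vanish, $v$ is real analytic (see \cite{Lew}) and satisfies
\begin{equation}\label{eq:nondiv}
\Delta v+(p-2)|\nabla v|^{-2}\,\nabla v\cdot D^2v\,\nabla v=0 .
\end{equation}
If $h'(t)>0$, then $v(\cdot,t)$ has a maximum at $x'=0$, and \eqref{eq:nondiv} gives
\[
(p-1)h''(t)=-\Delta_{x'}v(te_n)\ge0 .
\]
Thus the continuous function $h'\ge0$ is nondecreasing on each interval where it is positive. It is therefore nondecreasing on $(-L,0)$, which is the first assertion.

Suppose that $h'\equiv b$ on $[-1/2,-1/4]$. If $b=0$, then $h$ attains its minimum at $-1/2$. By the last relation in \eqref{eq:three}, $v$ attains its minimum over $D$ at $-e_n/2$, so $v$ is constant by the strong maximum principle. If $b>0$, let $\ell(x)=h(-1/2)+b(x_n+1/2)$. By \eqref{eq:three}, $v-\ell$ has a local maximum at $-3e_n/8$. Hopf's maximum principle for \eqref{eq:nondiv} shows that $v=\ell$ near this point. Hence the interior of $\{\nabla v=be_n\}$ is nonempty. It is also relatively closed in $D$, since $v$ is analytic near each of its limit points. So $\nabla v\equiv be_n$ in $D$. In either case $S$ is a.e.\ constant, and $\nu=-\dv S=0$.

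\emph{Case} (II). For $\rho\ge2$ write
\[
S(x)=\int_{B_\rho}K_{e_n}(y-x)\,d\nu(y)+H_\rho(x),\qquad x\in B_\rho .
\]
Since $w\in W^{1,1}_{\loc}$ and $-\dv(\ba\nabla w)=\nu$, Weyl's lemma shows that the components of $H_\rho$ are smooth solutions of $\dv(\ba\nabla\,\cdot\,)=0$. By \eqref{eq:growth}, the mean of $|H_\rho|$ over $B_\rho$ is at most $C\rho^{1/2}$, so $|\nabla H_\rho|\le C\rho^{-1/2}$ in $B_1$. We let $\rho\to\infty$ and recall that $\nu$ is carried by $\Gamma_0$. For $1/4\le r\le1/2$, this gives
\[
S^n(-re_n)-S^n(-e_n/2)=\frac{(p-1)^{\frac{n-1}2}}{|\mathbb S^{n-1}|}\int\Big(\frac1{(|y|+r)^{n-1}}-\frac1{(|y|+\frac12)^{n-1}}\Big)d\nu(y),
\]
and both assertions follow.
\end{proof}

\section{Interior two-sided estimates}\label{sec4}
For $(u,\mu)\in\mathcal C_\theta$ we write $\sigma=A(\nabla u)$ and
\[
\phi(r)=\fint_{B_r}|\sigma-(\sigma)_{B_r}|,\qquad m(r)=\frac{\mu(B_r)}{r^{n-1}},\qquad s(r)=\sigma(-re_n)\cdot e_n .
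\]
By Lemma \ref{lem:refl}, $s\ge0$.

\begin{proposition}\label{prop:decay}
There are $\theta_0>0$, an integer $N\ge2$, and a constant $C$ such that for $\theta\le\theta_0$, $(u,\mu)\in\mathcal C_\theta$, and $0<r\le1$,
\[
\phi(2^{-N}r)\le\tfrac12\phi(r)+Cm(r).
\]
\end{proposition}

\begin{proof}
Let $\tau=2^{-N}$, with $N$ to be chosen. If no $\theta_0$ and $C$ work, there are $\theta_k\to0$, $(u_k,\mu_k)\in\mathcal C_{\theta_k}$, and $\rho_k\le1$ whose associated quantities satisfy
\[
\phi(\tau\rho_k)>\tfrac12\phi(\rho_k)+k\,m(\rho_k).
\]
Since $\phi(\tau r)\le2\tau^{-n}\phi(r)$, we have $\phi(\rho_k)>0$ and $m(\rho_k)/\phi(\rho_k)\to0$. Apply Lemma \ref{lem:cpt} with $\lambda_k=\phi(\rho_k)$ and $L=1$. Then $\nu_k(B_1)\to0$, and the limit satisfies
\begin{equation}\label{eq:contra}
\dv S=0,\qquad\fint_{B_1}|S|\le1,\qquad\fint_{B_\tau}|S-(S)_{B_\tau}|\ge\tfrac12 .
\end{equation}
We claim that $[S]_{C^\alpha(B_{1/4})}\le C(n,p)$. This contradicts \eqref{eq:contra} if $N=N(n,p)$ is large.

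In case (II), the claim follows from Weyl's lemma and interior estimates. In case (I) we have to remove the ray. The functions $v_k$ are uniformly bounded on $\overline{B_{3/4}}\cap\{x_n\le-1/8\}$. Applying \eqref{eq:refl}, after rescaling, with the hyperplane $\{x_n=-1/8\}$, we see that they are uniformly bounded from below in $B_{1/2}$. Let $z_k\in v_k+W_0^{1,p}(B_{1/2})$ be $p$-harmonic. Then $z_k$ has the same lower bound, and $z_k\le v_k$. In particular, $z_k(-e_n/4)$ is bounded. By the Harnack inequality, a subsequence converges in $C^1_{\loc}(B_{1/2})$ to a $p$-harmonic function $z$. Testing with $\min\{v_k-z_k,h\}$ gives, for every $h>0$,
\[
\int_{B_{1/2}\cap\{v_k-z_k<h\}}(A(\nabla v_k)-A(\nabla z_k))\cdot\nabla(v_k-z_k)\le h\,\nu_k(B_1)\to0 .
\]
By Fatou's lemma, $\nabla v=\nabla z$ in $B_{1/2}\setminus\Gamma_0$. The claim now follows from Lemma \ref{lem:hom} applied to $z$.
\end{proof}

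For integers $j\ge0$ set
\[
r_j=2^{-j},\qquad\phi_j=\phi(r_j),\qquad m_j=m(r_j),\qquad\Lambda_j=\sum_{i=0}^j2^{-(j-i)/2}(\phi_i+m_i).
\]
By \eqref{eq:global}, $\phi_j\le Cm_0$ for $j<N$. Summing the inequality in Proposition \ref{prop:decay}, we find a constant $C_0=C_0(n,p)$ such that for all $\theta\le\theta_0$ and $J\ge0$,
\begin{equation}\label{eq:sum}
\sum_{j=0}^J\phi_j\le\sum_{j=0}^J\Lambda_j\le C_0\sum_{j=0}^Jm_j .
\end{equation}

\begin{proposition}\label{prop:incr}
Let $\ep>0$ and $\kappa>0$. There are positive constants $\theta_1=\theta_1(n,p,\ep)$, $\theta_2=\theta_2(n,p,\kappa)$, and $c_*=c_*(n,p,\kappa)$ such that the following holds for $(u,\mu)\in\mathcal C_\theta$ and $j\ge0$.
\begin{itemize}
\item[(i)] If $\theta\le\theta_1$, then $s(r)\ge s(r_j/2)-\ep\Lambda_j$ for all $r\in[r_j/4,r_j/2]$.
\item[(ii)] If $\theta\le\theta_2$ and $m_j\ge\kappa\Lambda_j$, then $s(r_j/4)\ge s(r_j/2)+c_*\Lambda_j$.
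\end{itemize}
\end{proposition}

\begin{proof}
Take any sequence $(u_k,\mu_k)\in\mathcal C_{\theta_k}$ with $\theta_k\to0$, and any indices $j_k$. We may assume that $j_k$ is constant or tends to infinity. Put $L=\lim2^{j_k}$, and rescale as in \eqref{eq:resc} with $\rho_k=r_{j_k}$ and $\lambda_k=\Lambda_{j_k}>0$. If $\rho=2^l$ with $0\le l\le j_k$, the definition of $\Lambda_{j_k}$ gives
\[
\fint_{B_\rho}|S_k-(S_k)_{B_\rho}|+\frac{\nu_k(B_\rho)}{\rho^{n-1}}\le\rho^{1/2}.
\]
As $(S_k)_{B_1}=0$, a telescoping sum shows that the mean of $|S_k|$ over $B_\rho$ is at most $C\rho^{1/2}$. Thus Lemma \ref{lem:cpt} applies, and \eqref{eq:growth} holds if $L=\infty$. If $L<\infty$, then $\xi_k$ is bounded by \eqref{eq:global}, so we are in case (I). In either event Lemma \ref{lem:rigid} applies. Furthermore, the functions $s$ associated with $u_k$ satisfy
\[
\frac{s(t\rho_k)-s(\rho_k/2)}{\lambda_k}\to S^n(-te_n)-S^n(-e_n/2)\ge0
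\]
uniformly for $t\in[1/4,1/2]$. Hence there is no sequence of counterexamples to (i) with $\theta_k\to0$.

If $m_{j_k}\ge\kappa\Lambda_{j_k}$, then $\nu_k$ gives mass at least $\kappa$ to the compact subset $\overline{B_1}\cap\overline{B_{L/2}}$ of $B_L$. So $\nu\ne0$, and the limit above is positive at $t=1/4$. Hence there is no sequence of counterexamples to (ii) with $\theta_k\to0$ and $c_*=1/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
By scaling, let $R=1$. We may assume that $\mu\neq0$. Fix the constants in the order
\[
C_1=2^nC_0,\qquad\kappa=\frac1{2C_1},\qquad\ep=\frac{c_*(n,p,\kappa)}{4C_1},\qquad\theta=\min\Big\{\theta_0,\theta_1,\theta_2,\frac\pi8\Big\}.
\]
Given $r\in(0,1/4]$, choose $J\ge1$ with $r_J/4\le r\le r_J/2$, and put $P=\sum_{j=0}^{J-1}m_j$. For $y\in\supp\mu$, both $|y+re_n|^{1-n}$ and the sum of $r_j^{1-n}$ over those $j<J$ with $r_j>|y|$ are comparable to $\max\{|y|,r\}^{1-n}$. Therefore
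\begin{equation}\label{eq:P}
C^{-1}P\le\I(\mu)(-re_n)\le CP .
\end{equation}
Since $m_J\le2^{n-1}m_{J-1}$, \eqref{eq:sum} implies
\begin{equation}\label{eq:LP}
\sum_{j=0}^J\Lambda_j\le C_1P .
\end{equation}

\emph{Step 1: The lower bound.} Let $\mathcal G$ be the set of $j<J$ with $m_j\ge\kappa\Lambda_j$. By \eqref{eq:LP}, the remaining indices contribute at most $\kappa C_1P=P/2$ to $P$. Hence
\[
\sum_{j\in\mathcal G}\Lambda_j\ge\sum_{j\in\mathcal G}m_j\ge P/2 .
\]
Using $s(1/2)\ge0$ and Proposition \ref{prop:incr}, we obtain
\begin{align*}
|\sigma(-re_n)|\ge s(r)&\ge\sum_{j=0}^{J-1}\big(s(r_j/4)-s(r_j/2)\big)+\big(s(r)-s(r_J/2)\big)\\
&\ge c_*\sum_{j\in\mathcal G}\Lambda_j-\ep\sum_{j=0}^J\Lambda_j\ge\frac{c_*}4P .
\end{align*}

\emph{Step 2: The upper bound.} The ball $B_{r/2}(-re_n)$ lies in $B_{r_J}\setminus\Gamma_\theta$. By Lemma \ref{lem:hom},
\begin{equation}\label{eq:axis}
|\sigma(-re_n)-(\sigma)_{B_{r_J}}|\le C\phi_J .
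\end{equation}
Also $|(\sigma)_{B_{r_{j+1}}}-(\sigma)_{B_{r_j}}|\le2^n\phi_j$. With \eqref{eq:global} and \eqref{eq:LP}, this gives $|\sigma(-re_n)|\le CP$. In view of \eqref{eq:P}, we have proved \eqref{eq:two} at $-re_n$.

\emph{Step 3: The vertex.} By monotone convergence, $\I(\mu)(-re_n)$ increases to $\I(\mu)(0)$ as $r\to0$. This settles the case $\I(\mu)(0)=\infty$. Otherwise $\sum_j\phi_j<\infty$ by \eqref{eq:P} and \eqref{eq:LP}. Then the origin is a Lebesgue point of $\sigma$, and by \eqref{eq:axis} the Lebesgue value is the limit of $\sigma(-re_n)$. Letting $r\to0$ in \eqref{eq:two} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:opt}]
Cover $\R^n$ by $N_0=N_0(n,p)$ rotated copies of $\Gamma_\theta$. For one of them, which we may take to be $E=\Gamma_\theta$, we have $\I(\mu|_E)(0)\ge\I(\mu)(0)/N_0$. Lemma \ref{lem:hom} and Theorem \ref{thm:int} give, for small $r$,
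\[
\fint_{B_{2r}}|\nabla u_{\mu|_E}|^{p-1}\ge c\,|\nabla u_{\mu|_E}(-re_n)|^{p-1}\ge c\,\I(\mu|_E)(-re_n).
\]
Letting $r\to0$ proves the first inequality and the final assertion.

Now let $|\nu|\le\mu$. Then $\nu\in W^{-1,p'}(B_R)$, and for its mollifications $\nu_k$ we have $u_{\nu_k}\in C^1(B_R)$ and $u_{\nu_k}\to u_\nu$ in $W^{1,p}$. By \eqref{eq:upper} and \eqref{eq:global}, $|\nabla u_{\nu_k}|^{p-1}\le C\,\I(|\nu_k|)$ in $B_{R/4}$. We average over $B_r$, $r<R/4$, and let $k\to\infty$ to get
\[
\fint_{B_r}|\nabla u_\nu|^{p-1}\le C\int\max\{|y|,r\}^{1-n}\,d\mu(y)\le C\,\I(\mu)(0).\qedhere
\]
\end{proof}

\section{Boundary estimates}\label{sec5}
At the boundary, the role of $s(r)$ is played by the largest $\lambda$ for which $u\ge\lambda x_n$ in $B_r^+$. This quantity is monotone in $r$ by definition, so no reflection is needed. Constants in this section may also depend on $\vartheta$.

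\begin{lemma}\label{lem:step}
Let $u\in W^{1,p}(B_1^+)$ solve \eqref{eq:u} with $\mu\ge0$, and suppose that $u\ge\lambda x_n$ for some $\lambda\ge0$. Put $Q=\Gamma_\vartheta\cap\{1/4\le|y|\le1/2\}$. Then $u\ge\lambda'x_n$ in $B_{1/2}^+$ for some $\lambda'\ge\lambda$ with
\[
(\lambda')^{p-1}\ge\lambda^{p-1}+c\,\mu(Q).
\]
\end{lemma}

\begin{proof}
Let $v\in\lambda x_n+W_0^{1,p}(B_1^+)$ solve $-\Delta_pv=\mu|_Q$. By comparison, $\lambda x_n\le v\le u$. Set
\[
z=v-\lambda x_n,\qquad g=g_{\lambda e_n},\qquad d=\tfrac18\cos\vartheta,\qquad U=B_{3/4}\cap\{x_n>d\},
\]
and $a=\min_{\partial U}z$. The set $Q$ lies in $U$, at distance at least $d$ from $\partial U$. Comparison with $\lambda x_n+a$ shows that $z\ge a$ in $U$.

We first prove that
\begin{equation}\label{eq:mass}
\mu(Q)\le Cg(a).
\end{equation}
In balls disjoint from $Q$, the function $v$ is a locally uniform limit of smooth solutions to
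\begin{equation}\label{eq:reg}
\dv\big((|\nabla v|^2+\ep)^{(p-2)/2}\nabla v\big)=0 .
\end{equation}
Each of them solves a linear equation in nondivergence form, without lower order terms, whose ellipticity constants depend only on $p$. So $z$ obeys the Krylov--Safonov Harnack inequality \cite[Chapter 9]{GT} away from $Q$, with constants independent of $\lambda$. As $\partial U$ is connected, $z\le Ca$ in the $d/2$-neighborhood $\mathcal N$ of $\partial U$.

Let $\mathcal N'$ be the $d/4$-neighborhood of $\partial U$. We test the equation of $v$ with a cutoff function that equals $1$ near $Q$ and whose gradient is supported in $\mathcal N'$. By \eqref{eq:mono},
\[
\mu(Q)\le C\int_{\mathcal N'}g(|\nabla z|).
\]
If $a=0$, the right-hand side vanishes. Otherwise, take a cutoff function $\zeta\in C_0^\infty(\mathcal N)$ equal to $1$ on $\mathcal N'$, and test with $\zeta^qz$, where $q=\max\{p,2\}$. This gives
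\[
\int\zeta^qg(|\nabla z|)|\nabla z|\le C_2a\int\zeta^{q-1}g(|\nabla z|).
\]
The contribution of the set $\{\zeta|\nabla z|\ge2C_2a\}$ can be absorbed on the left. On the rest of $\{\zeta>0\}$, \eqref{eq:index} gives $\zeta^{q-1}g(|\nabla z|)\le\zeta^{q-1}g(2C_2a/\zeta)\le Cg(a)$. Hence the left-hand side is at most $Ca\,g(a)$. Since $g(t)\le g(a)+tg(t)/a$, we obtain \eqref{eq:mass}.

Next we show that $z\ge cax_n$ in $B_{1/2}^+$. Only points $\bar x$ with $\bar x_n\le d$ need to be considered. For $x_0=(\bar x',2d)$ we have $B_d(x_0)\subset U$ and $B_{2d}(x_0)\subset B_1^+$. In the annulus between these balls, let
\[
\psi(x)=a\,\frac{|x-x_0|^{-k}-(2d)^{-k}}{d^{-k}-(2d)^{-k}} .
\]
For large $k=k(n,p)$, we have $\Delta\psi+(p-2)\,\omega\cdot D^2\psi\,\omega\ge0$ whenever $|\omega|\le1$. Thus $\lambda x_n+\psi$ is a subsolution of \eqref{eq:reg} for every $\ep>0$, and hence of the $p$-Laplace equation. It lies below $v$ on the boundary of the annulus. Therefore $z(\bar x)\ge\psi(\bar x)\ge ca\bar x_n$.

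We may now take $\lambda'=\lambda+ca$. By \eqref{eq:mono}, \eqref{eq:index}, and \eqref{eq:mass},
\[
(\lambda')^{p-1}-\lambda^{p-1}\ge C^{-1}g(ca)\ge C^{-1}\mu(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdry}]
Let $R=1$. Starting from $\lambda_0=0$, apply Lemma \ref{lem:step} successively to the functions $2^ju(2^{-j}x)$. We obtain numbers $\lambda_j$ such that $u\ge\lambda_jx_n$ in $B^+_{2^{-j}}$ and
\[
\lambda_{j+1}^{p-1}\ge\lambda_j^{p-1}+c\,2^{j(n-1)}\mu\big(\Gamma_\vartheta\cap\{2^{-j-2}\le|y|\le2^{-j-1}\}\big).
\]
Choose $J\ge1$ with $2^{-J-1}\le r\le2^{-J}$ and sum over $j<J$ to get \eqref{eq:hopf}. The lower bound in \eqref{eq:btwo} follows as $r\to0$. The upper bound is \eqref{eq:upper} for the odd extension of $u$, which is a $C^1$ solution whose datum is the odd extension of $\mu$.
\end{proof}

\section{Dependence of the gradient on the data}\label{sec6}
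Let $p\ne2$. The kernel \eqref{eq:kernel} then depends on the direction of the background gradient, but not on its size. Consequently, an arbitrarily small background decides the effect of the sources placed at smaller scales. We turn this observation into a construction.

The functions $k_i=K_{e_i}\cdot e_1$, $i=1,2$, are odd in $y_1$, even in the other variables, and linearly independent on every annulus centered at the origin. Fix a nonzero radial function $\chi\ge0$ in $C_0^\infty(B_1\setminus\overline{B_{1/2}})$. The matrix $(\int\chi k_ik_j)$ is invertible, so there is $f=\chi\,(c_1k_1+c_2k_2)$ with $\int k_1f=1$ and $\int k_2f=0$. The vector field
\[
V(z)=\int K_{z/|z|}(y)f(y)\,dy
\]
is smooth in $\R^n\setminus\{0\}$, and by parity
\begin{equation}\label{eq:V}
V(te_1)=e_1,\qquad V(te_2)=0\qquad\text{for all }t>0 .
\end{equation}
Since $f$ is odd in $y_1$, we can write $f=-\dv F$ with $F\in C_0^\infty(B_1;\R^n)$. Put $f_r(x)=r^{-1}f(x/r)$.

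\begin{lemma}\label{lem:euler}
Let $Z\subset\R^n\setminus\{0\}$ be compact and $\ep>0$. There is $t_0\in(0,1)$ such that the following holds for $0<t\le t_0$. Suppose that $u\in W^{1,p}(B_1)$ solves $-\Delta_pu=G\in C_0^\infty(B_1\setminus\{0\})$ and that $z=A(\nabla u(0))\in Z$. Let $u_r\in u+W_0^{1,p}(B_1)$ solve $-\Delta_pu_r=G+tf_r$. Then
\[
|A(\nabla u_r(0))-z-tV(z)|\le\ep t
\]
for all sufficiently small $r$, depending on $u$ and $t$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $Z$. Let $\xi=\nabla u(0)$ and $q=\nabla u_r-\nabla u$. Testing with $u_r-u$ gives
\[
\int_{B_1}(|\nabla u|+|q|)^{p-2}|q|^2\le C_3t\int_{B_r}|q| .
\]
For small $r$ we have $|\xi|/2\le|\nabla u|\le2|\xi|$ in $B_r$. The contribution of the set where $(|\nabla u|+|q|)^{p-2}|q|\ge2C_3t$ can be absorbed, and $|q|\le Ct$ on the rest of $B_r$. So the left-hand side is at most $Ct^2r^n$. By the interior estimates of \cite{DiB,Tol}, the functions $(u_r(rx)-u_r(0))/r$ are precompact in $C^1_{\loc}(\R^n)$ as $r\to0$. Every limit $U$ satisfies
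\begin{equation}\label{eq:U}
-\Delta_pU=tf,\qquad\int_{\R^n}(1+|\nabla U-\xi|)^{p-2}|\nabla U-\xi|^2\le Ct^2 .
\end{equation}
It is enough to show that \eqref{eq:U} implies $A(\nabla U(0))=z+tV(z)+o(t)$ as $t\to0$, uniformly for $z\in Z$.

Take $t_k\to0$, $\xi_k\to\xi$, and corresponding functions $U_k$. Interior estimates on unit balls show that $\nabla U_k$ is bounded in $C^\beta(\R^n)$ for some $\beta>0$. Hence $\|\nabla U_k-\xi_k\|_{L^2}\le Ct_k$, and $\nabla U_k\to\xi$ uniformly. The functions $W_k=(U_k-\xi_k\cdot x)/t_k$ solve
\[
-\dv(b_k\nabla W_k)=f,\qquad b_k=\int_0^1DA\big(\xi_k+s(\nabla U_k-\xi_k)\big)\,ds,
\]
where $b_k$ is bounded in $C^\beta$ for large $k$ and converges uniformly to $DA(\xi)$. By the Schauder estimates, a subsequence of $\nabla W_k$ converges locally uniformly to $\nabla W\in L^2(\R^n)$, with $-\dv(DA(\xi)\nabla W)=f$. This problem determines $\nabla W$ uniquely. As $f$ has mean zero and $DA(\xi)=|\xi|^{p-2}\ba_{\xi/|\xi|}$, its solution is given by
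\[
DA(\xi)\nabla W(x)=\int K_{\xi/|\xi|}(y-x)f(y)\,dy .
\]
Thus $(A(\nabla U_k(0))-A(\xi_k))/t_k=b_k(0)\nabla W_k(0)\to V(A(\xi))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
Let $\eta=\delta^{p-1}$ and $Z=\{\eta/2\le|z|\le3\}$, and let $L_0$ be a Lipschitz constant of $V$ on $Z$. Put $\ep=\eta e^{-L_0}/2$, and choose an integer $N$ such that $t=1/N$ is admissible in Lemma \ref{lem:euler}. By \eqref{eq:V}, the vectors
\[
z_{1,j}=(\eta+jt)e_1,\qquad z_{2,j}=\eta e_2,\qquad0\le j\le N,
\]
satisfy $z_{i,j+1}=z_{i,j}+tV(z_{i,j})$.

We construct $G_j\in C_0^\infty(B_1\setminus\{0\})$ by induction, starting from $G_0=0$. Let $u_{i,j}$ be the solution with datum $G_j$ and boundary values $\delta x_i$, and set
\[
d_j=\max_{i=1,2}|A(\nabla u_{i,j}(0))-z_{i,j}| .
\]
Then $d_0=0$. If $d_j\le\eta/2$, both fluxes at the origin lie in $Z$. By Lemma \ref{lem:euler} we can choose one small radius $\rho_j$ so that, for $G_{j+1}=G_j+tf_{\rho_j}$,
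\[
d_{j+1}\le(1+L_0t)d_j+\ep t .
\]
It follows that $d_j\le\ep e^{L_0}=\eta/2$ for all $j\le N$, so the construction can be carried out $N$ times. With $G=G_N$ and $u_i=u_{i,N}$, we get
\[
|\nabla u_1(0)|^{p-1}\ge1,\qquad|\nabla u_2(0)|^{p-1}\le\tfrac32\delta^{p-1}.
\]
Finally, $G$ is an average of the functions $f_{\rho_j}$, and neither $\|\I(|f_r|)\|_{L^\infty}$ nor $\|f_r\|_{L^{n,1}}$ depends on $r$. This gives the required bound for $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} B. Avelin, T. Kuusi, and G. Mingione. Nonlinear Calder\'on--Zygmund theory in the limiting case. \emph{Arch. Ration. Mech. Anal.}, 227:663--714, 2018.

\bibitem{BG} L. Boccardo and T. Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.}, 87:149--169, 1989.

\bibitem{BC} H. Brezis and X. Cabr\'e. Some simple nonlinear PDE's without solutions. \emph{Boll. Unione Mat. Ital. B (8)}, 1:223--262, 1998.

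\bibitem{DKM} C. De Filippis, T. Kuusi, and G. Mingione. Nonlinear Calder\'on--Zygmund theorems. arXiv:2612.00590, 2026.

\bibitem{DiB} E. DiBenedetto. $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations. \emph{Nonlinear Anal.}, 7:827--850, 1983.

\bibitem{DKS} L. Diening, P. Kaplick\'y, and S. Schwarzacher. BMO estimates for the $p$-Laplacian. \emph{Nonlinear Anal.}, 75:637--650, 2012.

\bibitem{DZ} H. Dong and H. Zhu. Gradient estimates for singular $p$-Laplace type equations with measure data. \emph{J. Eur. Math. Soc.}, 26:3939--3985, 2024. arXiv:2102.08584.

\bibitem{DI} L. D'Onofrio and T. Iwaniec. The $p$-harmonic transform beyond its natural domain of definition. \emph{Indiana Univ. Math. J.}, 53:683--718, 2004.

\bibitem{DM10} F. Duzaar and G. Mingione. Gradient estimates via linear and nonlinear potentials. \emph{J. Funct. Anal.}, 259:2961--2998, 2010.

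\bibitem{DM11} F. Duzaar and G. Mingione. Gradient estimates via non-linear potentials. \emph{Amer. J. Math.}, 133:1093--1149, 2011.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, Berlin, 2001.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y. The Wiener test and potential estimates for quasilinear elliptic equations. \emph{Acta Math.}, 172:137--161, 1994.

\bibitem{KuM} T. Kuusi and G. Mingione. Linear potentials in nonlinear potential theory. \emph{Arch. Ration. Mech. Anal.}, 207:215--246, 2013.

\bibitem{KuM2} T. Kuusi and G. Mingione. A nonlinear Stein theorem. \emph{Calc. Var. Partial Differential Equations}, 51:45--86, 2014.

\bibitem{Lew} J. L. Lewis. Capacitary functions in convex rings. \emph{Arch. Ration. Mech. Anal.}, 66:201--224, 1977.

\bibitem{Min} G. Mingione. Gradient potential estimates. \emph{J. Eur. Math. Soc.}, 13:459--486, 2011.

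\bibitem{NP} Q.-H. Nguyen and N. C. Phuc. A comparison estimate for singular $p$-Laplace equations and its consequences. \emph{Arch. Ration. Mech. Anal.}, 247:Paper No. 49, 2023. arXiv:2202.11318.

\bibitem{Ser} J. Serrin. A symmetry problem in potential theory. \emph{Arch. Ration. Mech. Anal.}, 43:304--318, 1971.

\bibitem{Tol} P. Tolksdorf. Regularity for a more general class of quasilinear elliptic equations. \emph{J. Differential Equations}, 51:126--150, 1984.

\bibitem{XZ} L. Xu and Y. Zhao. Gradient continuity estimates for elliptic equations of singular $p$-Laplace type with measure data. arXiv:2507.15029, 2025.

\end{thebibliography}
\end{document}
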